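\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\Rm}{{\mathbb R}^m}
\newcommand{\T}{{\bf T}}
\newcommand{\Sb}{{\bf S}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\zz}{\bm\zeta}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title[Invariant measures for systems with a maximum principle]{Invariant measures and asymptotic behaviour for systems of Kolmogorov equations with a maximum principle}
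\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic systems with unbounded coefficients, invariant measures, maximum principle, asymptotic behaviour}
\subjclass[2020]{Primary 35K40; Secondary 35B40, 35B50, 47D07}

\begin{abstract}
We study systems of $m$ linear parabolic equations in $\Rd$, with coefficients of arbitrary growth, which satisfy the maximum principle for some norm of $\Rm$. Without positivity, irreducibility or a Lyapunov function, we prove that solutions with data vanishing at infinity approach a quasi-periodic motion in a space of dimension at most $m$. This motion determines all the systems of invariant measures. For weakly coupled systems with a common scalar part, we obtain their exact number, and all the frequencies, from the algebraic structure of the potential. Under the usual Lyapunov condition the convergence is exponential. We also show that a semigroup which is only bounded may have infinitely many independent systems of invariant measures.
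\end{abstract}

\maketitle

\section{Introduction}

The long time behaviour of a single nondegenerate Kolmogorov equation obeys a simple alternative. Let $T(t)$ be the minimal semigroup associated to ${\mathcal A}={\rm Tr}(QD^2)+\langle{\bf b},\nabla\rangle$. Either $T(t)$ has an invariant probability measure $\mu$, and then $T(t)f$ tends to $\int f\,d\mu$, or $T(t)f$ tends to zero for every $f\in C_0(\Rd)$. These facts, known as Doob's theorem and the Foguel alternative, need no growth conditions on the coefficients (see \cite{Lor,RPT}). Their proofs depend on the positivity of $T(t)$, which is usually lost for systems.

Addona, Angiuli and Lorenzi \cite{AAL} introduced systems of invariant measures for the semigroup $\T(t)$ associated to the weakly coupled operator
\begin{equation}\label{weak}
\A\zz={\rm Tr}(QD^2\zz)+\langle{\bf b},\nabla\zz\rangle+C\zz={\mathcal A}\zz+C\zz,\qquad \zz:\Rd\to\Rm .
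\end{equation}
Besides local regularity and uniform ellipticity, they assume that $\langle C(x)y,y\rangle\le0$ and that ${\mathcal A}\varphi\le a-c\varphi$ for some $a,c>0$ and some positive function $\varphi$ blowing up at infinity. They also assume that the matrices $C(x)$ have nonnegative off-diagonal entries, are jointly irreducible and have a common null vector $\xi$. Their main theorem \cite[Theorem 3.5]{AAL} identifies the systems of invariant measures with the multiples of $\xi\mu$. Under further growth conditions on $Q$ and ${\bf b}$, they prove that $\T(t)\f$ converges as $t\to+\infty$ \cite[Theorem 4.4]{AAL}.

These results have been extended in several directions. Gerlach, Gl\"uck and Kunze \cite{GGK} prove convergence theorems for bounded positive semigroups, which involve no such growth conditions, and apply them to irreducible and reducible systems. Addona and Lorenzi \cite[Section 5]{AL} allow negative off-diagonal entries and obtain signed invariant measures, by placing assumptions on the matrix in which these entries are replaced by their moduli. Dobrick and Gl\"uck use compactness to treat $\ell^\infty$-dissipative potentials in $\Rd$ \cite[Section 5]{DG1} and $\ell^p$-dissipative potentials on bounded domains \cite{DG2}. Invariant measures for first-order couplings, and for nonautonomous systems with different diffusions, are studied in \cite{AAL2} and \cite{AnL}.

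We consider the fully coupled operator
\begin{equation}\label{oper}
\A\zz=\sum_{i,j=1}^dQ_{ij}D_{ij}\zz+\sum_{j=1}^dF_jD_j\zz+C\zz,
\end{equation}
whose coefficients are $m\times m$ matrices. Apart from local H\"older continuity and parabolicity, we assume only the maximum principle for some norm $N$ of $\Rm$. This condition is necessary and sufficient for $\A$ to have a semigroup which contracts the norm $\sup_xN(\f(x))$. Nothing is required at infinity.

Our main result, Theorem \ref{main}, extends the scalar alternative to all these systems. It provides a projection $\Pi$ of rank at most $m$, given by integrable densities, such that $\T(t)$ is a group of isometries on the range of $\Pi$ and
\begin{equation}\label{conv}
\lim_{t\to+\infty}\big(\T(t)\f-\T(t)\Pi\f\big)={\bf 0}
\end{equation}
locally uniformly, for every $\f\in C_0(\Rd;\Rm)$. Every system of invariant measures factors through $\Pi$, so at most $m$ of them are linearly independent.

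For the operator \eqref{weak}, our assumption says that the matrices $e^{tC(x)}$, $t\ge0$, are contractions for a common norm. In this case Theorem \ref{thm-weak} gives a complete answer. If $T(t)$ has no invariant probability measure, then $\Pi=0$. Otherwise, put the matrices $C(x)$ simultaneously in block triangular form over $\mathbb C$, with diagonal blocks that cannot be reduced further. Then the multiplicity of a frequency $\beta$ in \eqref{conv} is the number of diagonal blocks identically equal to $\ii\beta$. The number of independent systems of invariant measures is the number of zero diagonal blocks. When $\langle C(x)y,y\rangle\le0$, these systems are exactly
\[
\xi\mu,\qquad \xi\in\bigcap_{x\in\Rd}{\rm Ker}\,C(x).
\]
Thus the sign, irreducibility, kernel and Lyapunov assumptions of \cite{AAL} are all removed. We also determine the norms for which systems of invariant measures must have product form: they are the differentiable ones.

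It is natural to ask whether boundedness of the semigroup could replace the maximum principle. Theorem \ref{thm-counter} shows that it cannot, even for the operator \eqref{weak} with $m=d=2$, bounded coefficients and a Lyapunov function. In the positive direction, Theorems \ref{thm-tv} and \ref{thm-exp} show that \eqref{conv} holds in total variation exactly when the kernels are tight, and at an exponential rate under a Lyapunov condition. The rate is not explicit. The papers \cite{AAL2,AnL,DG2,GGK} also cover some problems without a maximum principle of our kind, and those results are not contained in ours.

The proof combines several classical ideas. We study limits of time translates at a point of maximum, as in the renewal theorem of Erd\H{o}s, Feller and Pollard \cite{EFP}. We extract exponentials from these limits as in Beurling's theorem \cite{Beu}. To control the mass at infinity without positivity, we use a decomposition of functionals of Yosida--Hewitt type \cite{YH}. The eigenvector condition and the strong maximum principle in Section \ref{s2} are versions, for an arbitrary norm, of ideas in \cite{CCS,Ev,KM}.

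Section \ref{s2} contains the maximum principles and the construction of the semigroup. In Section \ref{s3} we prove the main theorem, specialize it to \eqref{weak} and give the counterexample. Section \ref{s4} deals with general bounded data and with rates of convergence.

\subsection*{Notation}
Vector-valued functions are written in bold. We denote by $\langle\cdot,\cdot\rangle$ and $|\cdot|$ the Euclidean product and norm, by $M^*$ the transpose of a real matrix, and by $B_r$ the open ball of $\Rd$ with centre $0$ and radius $r$. For a norm $N$ of $\Rm$, with dual norm $N^*$, we put
\[
J(y)=\{\ell\in\Rm: N^*(\ell)=1,\ \langle y,\ell\rangle=N(y)\},\qquad y\ne0 .
\]
A matrix $M$ is $N$-dissipative if $\langle My,\ell\rangle\le0$ whenever $\ell\in J(y)$. Equivalently, $e^{tM}$ is an $N$-contraction for $t\ge0$. The symbols $B_b$, $C_b$, $C_0$ and $C^k_c$ stand for the usual spaces of functions from $\Rd$ to $\Rm$ (bounded Borel, bounded continuous, and so on), with the norm $\|\f\|_\infty=\sup_xN(\f(x))$. Cut-off functions are smooth, compactly supported and take values in $[0,1]$. A \emph{solution} is a $C^{1,2}$ solution of $D_t\uu=\A\uu$. The constant $K$ may change from line to line.

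\section{Hypotheses and preliminary results}\label{s2}

The following conditions on the operator \eqref{oper} are in force everywhere, except in Subsection \ref{ss-counter}.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm (i)]
\item The entries of $Q_{ij}=Q_{ji}$, $F_j$ and $C$ are real and belong to $C^\alpha_{\rm loc}(\Rd)$, where $\alpha\in(0,1)$;
\item the eigenvalues of $\sum_{i,j}Q_{ij}(x)\eta_i\eta_j$ have positive real part for all $x\in\Rd$ and $\eta\in\Rd\setminus\{0\}$;
\item there is a norm $N$ of $\Rm$ with the following property: if $\zz$ is of class $C^2$ near $x$ and $N(\zz)$ has a positive local maximum at $x$, then $\langle(\A\zz)(x),\ell\rangle\le0$ for all $\ell\in J(\zz(x))$.
\end{enumerate}
\end{hyp}

\begin{rmk}
Condition (iii) holds whenever there are contractions $\T(t)$ of $C_b$ such that $t^{-1}(\T(t)\zz-\zz)\to\A\zz$ pointwise, as $t\to0^+$, for all $\zz\in C^2_c$. Indeed, after a cut-off the maximum at $x$ is global, and then $\langle(\T(t)\zz)(x)-\zz(x),\ell\rangle\le0$. Theorem \ref{thm-sg} gives the converse.
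\end{rmk}

\begin{example}\label{ex}
(a) For the operator \eqref{weak}, with $Q(x)$ positive definite, (iii) holds if and only if every $C(x)$ is $N$-dissipative. Necessity follows by taking $\zz$ constant. For sufficiency, note that $\langle\zz,\ell\rangle$ has a local maximum at $x$.

(b) Let $(\A\zz)_k={\mathcal A}_k\zeta_k+(C\zz)_k$, where the ${\mathcal A}_k$ are possibly different elliptic operators without zero-order term. Suppose that $c_{kk}\xi_k+\sum_{j\ne k}|c_{kj}|\xi_j\le0$ for all $k$ and some positive constants $\xi_1,\dots,\xi_m$. Then (iii) holds for $N(y)=\max_k|y_k|/\xi_k$. It suffices to argue as in (a) for the extreme points $\pm e_k/\xi_k$ of $J(\zz(x))$.

(c) Let $\A={\mathcal A}+\sum_jG_jD_j+C$ and suppose that
\[
4\langle Cy,y\rangle+\sum_{i,j}(Q^{-1})_{ij}\langle G_i^*y,G_j^*y\rangle\le0,\qquad y\in\Rm .
\]
Completing the square gives $2\langle\A\zz,\zz\rangle\le{\mathcal A}|\zz|^2$. Hence (iii) holds for the Euclidean norm (compare \cite{KM}).
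\end{example}

Let $\Sigma$ be the compact set of the pairs $\sigma=(y,\ell)$ such that $N(y)=1$, $\ell\in J(y)$ and
\begin{equation}\label{eig}
Q_{ij}(x)^*\ell=\langle Q_{ij}(x)y,\ell\rangle\,\ell\qquad\text{for all }x,i,j .
\end{equation}
To each such pair we attach the scalar operator
\[
{\mathcal A}_\sigma=\sum_{i,j}\langle Q_{ij}y,\ell\rangle D_{ij}+\sum_j\langle F_jy,\ell\rangle D_j .
\]
By Hypothesis \ref{hyp}(ii) and compactness, these operators are elliptic, uniformly in $\sigma$ and locally uniformly in $x$. For the operator \eqref{weak} they all equal ${\mathcal A}$.

\begin{lemm}\label{lem-sigma}
If $N(y)=1$, then $(y,\ell)\in\Sigma$ for some $\ell$.
\end{lemm}

\begin{proof}
Let $z=(1-\varepsilon)y$, with $0<\varepsilon<1$, and let $y'$ be a point of $\{N=1\}$ at minimal Euclidean distance from $z$. Then $y'\to y$ as $\varepsilon\to0$, so it is enough to prove the claim for $y'$.

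The set $\{N\le1\}$ contains the Euclidean ball with centre $z$ whose boundary passes through $y'$. Hence any $\ell\in J(y')$ is parallel to $y'-z$. For $\eta\perp\ell$ it follows that $N(y'+s\eta)\le1+Ks^2$ for all $s\in\R$. Given $x_0\in\Rd$ and a quadratic form $p$, the function
\[
\zz(x)=\frac{y'+p(x-x_0)\eta}{1+Kp(x-x_0)^2}
\]
satisfies $N(\zz)\le1=N(\zz(x_0))$. Hypothesis \ref{hyp}(iii) gives
\[
\sum_{i,j}D_{ij}p\,\langle Q_{ij}(x_0)\eta,\ell\rangle+\langle C(x_0)y',\ell\rangle\le0 .
\]
Since $p$ is arbitrary, $\langle Q_{ij}(x_0)\eta,\ell\rangle=0$ for all $\eta\perp\ell$. This is \eqref{eig} for $(y',\ell)$.
\end{proof}

\begin{prop}\label{prop-max}
\begin{enumerate}[\rm (i)]
\item Let $\Omega$ be bounded and open. Let $\uu$ and $\phi\ge0$ be continuous in $[t_1,t_2]\times\overline\Omega$ and of class $C^{1,2}$ in $(t_1,t_2)\times\Omega$. Suppose that $\uu$ is a solution and that $D_t\phi\ge{\mathcal A}_\sigma\phi$ for all $\sigma\in\Sigma$. If $N(\uu)\le\phi$ on the parabolic boundary, then $N(\uu)\le\phi$ everywhere.
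\item If $\ww$ is a solution in $\R\times\Rd$ and $N(\ww)$ attains its supremum at $(t_0,x_0)$, then $N(\ww)$ is constant in $(-\infty,t_0]\times\Rd$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $\phi_\varepsilon=\phi+\varepsilon(1+t-t_1)$ and $\zz=\uu/\phi_\varepsilon$. Suppose that $N(\zz)$ first reaches the value $1$ at a time $t_0<t_2$, at a point $x_0$. Then $t_0>t_1$ and $x_0\in\Omega$. Choose $\sigma=(\zz(t_0,x_0),\ell)\in\Sigma$. At $(t_0,x_0)$ we have
\[
\langle D_t\zz,\ell\rangle\ge0,\qquad \langle\A\zz,\ell\rangle\le0,\qquad\langle D_j\zz,\ell\rangle=0 .
\]
By \eqref{eig}, also $\langle Q_{ij}D_j\zz,\ell\rangle=0$. The product rule now gives the contradiction
\[
0=\langle(D_t-\A)(\phi_\varepsilon\zz),\ell\rangle=\phi_\varepsilon\langle D_t\zz-\A\zz,\ell\rangle+(D_t-{\mathcal A}_\sigma)\phi_\varepsilon\ge\varepsilon .
\]
Thus $N(\uu)\le\phi_\varepsilon$, and we let $\varepsilon\to0$.

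(ii) Let $a$ be the supremum. Suppose that $N(\ww(t_1,x))<a$ for $|x-x_1|\le\rho$, where $t_1<t_0$ and $\rho>0$. Let $\gamma$ be the affine path with $\gamma(t_1)=x_1$ and $\gamma(t_0)=x_0$. Put $g=\rho^2-|x-\gamma(t)|^2$ and $h=e^{-\lambda t}(g^+)^3$. There are $K,\kappa>0$, independent of $\sigma$ and $\lambda$, such that
\[
({\mathcal A}_\sigma-D_t)h\ge e^{-\lambda t}g^+\big[\lambda g^2-Kg+\kappa(\rho^2-g)\big],\qquad t\in[t_1,t_0].
\]
The right-hand side is nonnegative for large $\lambda$. For small $\delta>0$, part (i) applies to $\phi=a-\delta h$ on a large ball. It yields $N(\ww(t_0,x_0))<a$, which is false.
\end{proof}

By Lemma \ref{lem-sigma}, the vectors $\ell$ occurring in $\Sigma$ span $\Rm$. If we use $m$ independent ones as coordinate functionals, the principal part of $\A$ becomes diagonal. The following standard local facts are therefore available (see \cite[Sections 2.4 and 3.1]{Lun} and \cite{Fri}).
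\begin{enumerate}[\rm (P1)]
\item If $\Omega$ is a ball and $d<p<+\infty$, the operator $\A$ with domain $W^{2,p}\cap W^{1,p}_0$ generates a strongly continuous analytic semigroup $\T_\Omega(t)$ in $L^p(\Omega;\Rm)$. Its orbits are solutions in $(0,+\infty)\times\Omega$.
\item By the interior Schauder estimates, a uniformly bounded family of solutions in an open subset of $\R^{1+d}$ is relatively compact in $C^{1,2}_{\rm loc}$.
\end{enumerate}

Since $W^{2,p}(\Omega)\subset C(\overline\Omega)$, the map $\f\mapsto(\T_\Omega(t)\f)(x)$ is continuous on $L^p$ for $t>0$. It is thus given by an integrable kernel. If $\f\in C^2_c(\Omega;\Rm)$, then $\T_\Omega(\cdot)\f$ is continuous in $[0,+\infty)\times\overline\Omega$, and Proposition \ref{prop-max}(i) gives $\|\T_\Omega(t)\f\|_\infty\le\|\f\|_\infty$. Cut-off and mollification extend this estimate to bounded Borel data. We write $\T_n(t)$ for $\T_{B_n}(t)$ and $k_n(t,x,z)$ for its kernel, both extended by zero outside $B_n$.

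The sequence $(\T_n(t)\f)$ need not be monotone, and bounded solutions of the Cauchy problem need not be unique. The sequence converges nevertheless.

\begin{thm}\label{thm-sg}
For $t>0$ and $x\in\Rd$, the kernels $k_n(t,x,\cdot)$ converge in $L^1(\Rd)$ to a kernel $k(t,x,\cdot)$. The formula
\[
(\T(t)\f)(x)=\int_{\Rd}k(t,x,z)\f(z)\,dz,\qquad \T(0)=I,
\]
defines a contraction semigroup in $B_b$, whose orbits are solutions in $(0,+\infty)\times\Rd$. If $\f\in C_b$, then $\T(t)\f\to\f$ locally uniformly as $t\to0^+$. Moreover,
\begin{equation}\label{gen}
\T(t)\f-\f=\int_0^t\T(s)\A\f\,ds,\qquad\f\in C^2_c .
\end{equation}
\end{thm}

\begin{proof}
Let $\f_1,\dots,\f_r\in C^\infty_c$ have norm at most $1$ and vanish near all the spheres $\partial B_n$. Put $\ww_{r+1}={\bf 0}$ and
\[
\ww_j(t,\cdot)=\T_j(t)\f_j+\sum_{n=j+1}^r(\T_n(t)-\T_{n-1}(t))\f_n,\qquad j\le r .
\]
In $B_j$, the function $\ww_j$ is a solution with initial value $\f_j$, continuous up to the boundary. It agrees with $\ww_{j+1}$ on $\partial B_j$, because $\ww_j-\ww_{j+1}=\T_j(\cdot)(\f_j-\f_{j+1})$, where $\f_{r+1}={\bf 0}$. Proposition \ref{prop-max}(i) and backward induction give $N(\ww_j)\le1$ in $[0,+\infty)\times\overline B_j$.

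By approximation, this bound holds for all Borel functions $\f_n$ of norm at most $1$. Fix $t>0$, $x\in B_j$ and two indices $p,q$. Choose $\f_j={\bf 0}$ and
\[
\f_n={\rm sgn}\big[(k_n-k_{n-1})_{pq}(t,x,\cdot)\big]\,e_q/N(e_q),\qquad n>j .
\]
The $p$-th component of $\ww_j(t,x)$ then shows that $\sum_{n>j}\|(k_n-k_{n-1})_{pq}(t,x,\cdot)\|_{L^1}$ is finite. Hence the kernels converge in $L^1$.

Contractivity, the semigroup law and \eqref{gen} pass to the limit by dominated convergence. The orbits are solutions by (P2). By \eqref{gen} and density, $\T(t)\f\to\f$ uniformly as $t\to0^+$ when $\f\in C_0$. Finally, let $\f\in C_b$ have norm at most $1$ and let $\vartheta$ be a cut-off function. If $N(y)=1$, then
\[
N\big(\T(t)((1-\vartheta)\f)+\T(t)(\vartheta y)\big)\le1 .
\]
On $\{\vartheta=1\}$ the second term is $y+O(t)$, uniformly in $y$. Taking $y$ in the direction of the first term, we see that the first term is $O(t)$ there. As $\vartheta\f\in C_0$, the proof is complete.
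\end{proof}

Under the hypotheses of \cite{AAL}, the bounded classical solution is unique, so $\T(t)$ is the semigroup studied there. We shall often use that $\T(t)$ preserves bounded pointwise convergence.

\section{Systems of invariant measures}\label{s3}

We identify an $m$-tuple $\bm\nu$ of finite signed Borel measures with the functional $\bm\nu(\f)=\sum_j\int f_j\,d\nu_j$ on $B_b$. Its norm is the same on $C_c$ and on $B_b$, and equals the total variation of $\bm\nu$ with respect to $N^*$.

\begin{defi}
We call $\bm\nu$ a system of invariant measures if $\bm\nu(\T(t)\f)=\bm\nu(\f)$ for all $t>0$ and $\f\in C_b$.
\end{defi}

By a \emph{limit solution} we mean a locally uniform limit in $\R\times\Rd$ of a sequence $\T(t_n+\cdot)\f$, where $\f\in C_c^\infty$ and $t_n\to+\infty$. By (P2), every such sequence has a convergent subsequence, and the limit is a bounded solution. Let ${\mathcal W}$ be the linear span of the limit solutions.

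\begin{prop}\label{prop-W}
For every $\ww\in{\mathcal W}$, the function $N(\ww)$ is constant in $\R\times\Rd$. In particular, $\ww\mapsto\ww(0,0)$ is injective and $\dim{\mathcal W}\le m$.
\end{prop}

\begin{proof}
It suffices to fix $R>0$ and consider data supported in $B_R$. There are three steps.

\emph{Step 1.} We represent solutions outside $B_R$ by their past values on $\partial B_R$. Set $\T(t)\f=\T_n(t)\f={\bf 0}$ for $t<0$. Let ${\mathcal V}$ be the space of the finite sums $\vv=\sum_j\T(\cdot+s_j)\f_j$, with $s_j\in\R$ and $\f_j\in C_c^\infty(B_R;\Rm)$. Put $\Gamma=(-\infty,0]\times\partial B_R$. We claim that
\begin{equation}\label{ext}
N(\vv(0,x))\le\sup_\Gamma N(\vv),\qquad\vv\in{\mathcal V},\ |x|>R .
\end{equation}
Define $\vv_n$ like $\vv$, with $\T_n$ in place of $\T$. On $\R\times(\overline B_n\setminus B_R)$ this function is continuous, and it is a solution except at finitely many times. It vanishes on $\partial B_n$ and for large negative times. Proposition \ref{prop-max}(i), applied on consecutive time intervals, gives \eqref{ext} for $\vv_n$. Next, $\T_n(t)\f_j$ converges locally uniformly for each $t$, and is Lipschitz continuous in $t\ge0$ with constant $\|\A\f_j\|_\infty$. Hence $\vv_n\to\vv$ uniformly on $\Gamma$, and \eqref{ext} follows.

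The restrictions $\vv|_\Gamma$ are continuous and compactly supported. Let $|x|>R$ and $N^*(\ell)=1$. By \eqref{ext} and the Hahn--Banach and Riesz theorems, there is an $\Rm$-valued measure $h_{x,\ell}$ on $\Gamma$, of $N^*$-variation at most $1$, such that
\begin{equation}\label{rep}
\langle\vv(t,x),\ell\rangle=\int_\Gamma\langle\vv(t+s,z),h_{x,\ell}(ds,dz)\rangle
\end{equation}
for $t=0$ and all $\vv\in{\mathcal V}$. Since ${\mathcal V}$ is invariant under time translations, \eqref{rep} holds for all $t\in\R$.

Let ${\mathcal Z}$ be the vector space of the bounded solutions in $\R\times\Rd$ which satisfy all the identities \eqref{rep}. By dominated convergence, it contains the limit solutions under consideration. It is invariant under time translations and, by (P2), closed under bounded pointwise limits of sequences. Hence it is also invariant under convolution in time with Schwartz functions. Finally, \eqref{rep} implies that
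\begin{equation}\label{sup}
\sup_{\R\times\Rd}N(\ww)=\sup_{\R\times\overline B_R}N(\ww),\qquad\ww\in{\mathcal Z}.
\end{equation}

\emph{Step 2.} Suppose that $\ww\in{\mathcal Z}$ is a trigonometric polynomial, that is, a finite sum $\sum_\beta e^{\ii\beta t}\vv_\beta(x)$. Let $a=\sup N(\ww)$, and let $G$ be the compact group obtained as the closure of $\{(e^{\ii\beta t})_\beta:t\in\R\}$. For $c\in G$, the function $\ww_c=\sum_\beta c_\beta e^{\ii\beta t}\vv_\beta$ is a solution with $N(\ww_c)\le a$. By \eqref{sup} and compactness, $N(\ww_c(0,x_0))=a$ for some $c$ and $x_0$. Proposition \ref{prop-max}(ii) gives $N(\ww_c)=a$ for $t\le0$. The points $(c_\beta e^{\ii\beta t})_\beta$, $t\le0$, are dense in $G$, so $N(\ww)\equiv a$.

It follows that the trigonometric polynomials in ${\mathcal Z}$ form a space of dimension at most $m$. Let $\Theta$ be the set of the real numbers $\beta$ such that ${\mathcal Z}+\ii{\mathcal Z}$ contains a nonzero function $e^{\ii\beta t}\vv(x)$. Then $\Theta$ is finite.

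\emph{Step 3.} We show that every $\ww\in{\mathcal Z}$ is a trigonometric polynomial. Let $\beta$ lie in the support of the distributional Fourier transform of $\ww(\cdot,x)$, for some $x$. For every $n$ there is a Schwartz function $\rho_n$, with Fourier transform supported in $[\beta-1/n,\beta+1/n]$, such that $\ww_n=\rho_n*\ww\not\equiv{\bf 0}$. By \eqref{sup}, after a normalization and a time translation we may assume that
\[
\sup|\ww_n|=1,\qquad\max_{\overline B_R}|\ww_n(0,\cdot)|\ge\kappa,
\]
where $\kappa>0$ depends only on $N$. By (P2), a subsequence converges locally uniformly to a nonzero element of ${\mathcal Z}+\ii{\mathcal Z}$. At each point of $\Rd$, the Fourier transform in time of this limit is supported in $\{\beta\}$.

A bounded function of $t$ whose Fourier transform has finite support is a linear combination of the corresponding exponentials. Applied to the limit, this fact gives $\beta\in\Theta$. Applied then to $\ww(\cdot,x)$, it gives $\ww=\sum_{\beta\in\Theta}e^{\ii\beta t}\vv_\beta$. Step 2 concludes the proof.
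\end{proof}

We put $\E=\{\ww(0,\cdot):\ww\in{\mathcal W}\}$. By dominated convergence, $\T(t)\ww(s,\cdot)=\ww(t+s,\cdot)$ for $\ww\in{\mathcal W}$. Therefore the restriction of $\T(t)$ to $\E$ extends to a continuous group $U(t)$ of isometries. The complexification of $\E$ is the direct sum of the spaces
\[
\E_\beta=\{\vv\in\E+\ii\E:U(t)\vv=e^{\ii\beta t}\vv\text{ for all }t\},\qquad\beta\in\R,
\]
and $\sum_\beta\dim_{\mathbb C}\E_\beta=\dim\E\le m$. We can now state the main result.

\begin{thm}\label{main}
Under Hypotheses $\ref{hyp}$, there is a contractive projection $\Pi$ of $B_b$ onto $\E$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\Pi$ commutes with $\T(t)$, and $\Pi\f=\sum_j\big(\int\langle\f,\bm\rho_j\rangle\,dx\big)\vv_j$, where $(\vv_j)$ is a basis of $\E$ and $\bm\rho_j\in L^1(\Rd;\Rm)$.
\item For every $\f\in C_0$, $\T(t)\f-U(t)\Pi\f$ tends to ${\bf 0}$ locally uniformly as $t\to+\infty$.
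\item The systems of invariant measures are exactly the functionals $\Lambda\Pi$, where $\Lambda\in\E^*$ and $\Lambda U(t)=\Lambda$ for all $t$. They form a space of dimension $\dim_{\mathbb C}\E_0\le m$.
\end{enumerate}
\end{thm}

Proposition \ref{prop-W} still allows an orbit to drift slowly from one limit solution to another. To exclude this we need a lemma. Let $Y$ be a space with $C_0\subset Y\subset C_b$. For $\Phi\in Y^*$, let $\Phi^c$ be the measure which represents $\Phi$ on $C_0$, and put $\Phi^s=\Phi-\Phi^c\in Y^*$.

\begin{lemm}\label{lem-YH}
For every $\Phi\in Y^*$ we have $\|\Phi\|=\|\Phi^c\|+\|\Phi^s\|$.
\end{lemm}

\begin{proof}
Let $\f\in C_c$ and $\g\in Y$ have norm at most $1$. Let $\vartheta$ be a cut-off function equal to $1$ on the support of $\f$. Then $\f+(1-\vartheta)\g$ lies in the unit ball of $Y$. Since $\Phi^s$ vanishes on $C_0$,
\[
\|\Phi\|\ge\Phi^c(\f)+\Phi^s(\g)+\Phi^c((1-\vartheta)\g).
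\]
The last term tends to zero as $\vartheta\uparrow1$. Taking suprema gives the nontrivial inequality.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $Y$ be the closed span in $C_b$ of $\E$ and of the functions $\T(t)\f$, with $t\ge0$ and $\f\in C_c^\infty$. This space contains $C_0$ and is invariant under the semigroup. It is separable by \eqref{gen}. We proceed in four steps.

\emph{Step 1.} Let $t_n\to+\infty$. By (P2) and a diagonal argument, we may pass to a subsequence along which $\T(t_n)\g$ converges locally uniformly to some $L\g\in\E$, for every $\g\in Y$. The map $L$ is a contraction and $L\T(t)=U(t)L$. Its restriction $L_0=\lim U(t_n)$ to $\E$ is an isometry which commutes with $U(t)$. Hence $P=L_0^{-1}L$ is a contractive projection of $Y$ onto $\E$, and
\begin{equation}\label{P}
P\T(t)=U(t)P,\qquad\lim_{n\to\infty}\T(t_n)(\g-P\g)={\bf 0}\quad(\g\in Y),
\end{equation}
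the limit being locally uniform. We call any operator obtained in this way a \emph{limit projection}. Let $P^c:B_b\to\E$ be the contraction given by the measures which represent $P$ on $C_0$, and let $P^s=P-P^c$ on $Y$.

\emph{Step 2.} We prove that
\begin{equation}\label{Pc}
P^c\T(t)=U(t)P^c\quad\text{on }B_b .
\end{equation}
Let $\Lambda\in\E^*$. By \eqref{P}, on $Y$ we have
\[
\Lambda P^s\T(t)=\Lambda\big[U(t)P^c-P^c\T(t)\big]+\Lambda U(t)P^s .
\]
The first term on the right is defined on $B_b$ and is continuous under bounded pointwise convergence, so it is a measure. The second term vanishes on $C_0$. Lemma \ref{lem-YH} and the contractivity of $\T(t)$ give
\begin{equation}\label{flux}
\big\|\Lambda[U(t)P^c-P^c\T(t)]\big\|+\|\Lambda U(t)P^s\|\le\|\Lambda P^s\| .
\end{equation}
Replacing $\Lambda$ by $\Lambda U(\tau)$, we see that $t\mapsto\|\Lambda U(t)P^s\|$ is nonincreasing. On the other hand, $U(\tau_n)\to I$ for some sequence $\tau_n\to+\infty$, since $U$ is a bounded group in finite dimension. This function is therefore constant, and \eqref{flux} yields \eqref{Pc}.

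\emph{Step 3.} We prove that any two limit projections $P$ and $\widetilde P$ agree on $C_0$. Let $(\tilde t_n)$ be the sequence which defines $\widetilde P$. For $\g\in Y$, \eqref{Pc} gives
\[
\|P^c(\g-\widetilde P\g)\|_\infty=\|P^c\T(\tilde t_n)(\g-\widetilde P\g)\|_\infty .
\]
The right-hand side tends to zero by \eqref{P} and dominated convergence. Thus $P^c=P^c\widetilde P$ on $Y$.

We may assume that $\E\ne\{{\bf 0}\}$. Let $\Lambda$ be an extreme point of the unit ball of $\E^*$, and put $\theta(P)=\|\Lambda P^c\|$. On $\E$ we have $\Lambda=\Lambda P^c+\Lambda P^s$, while Lemma \ref{lem-YH} gives $\|\Lambda P^c\|+\|\Lambda P^s\|=\|\Lambda P\|=1$. By extremality, $\Lambda P^c=\theta(P)\Lambda$ on $\E$. Consequently,
\begin{equation}\label{theta}
\Lambda P^c=\Lambda P^c\widetilde P=\theta(P)\,\Lambda\widetilde P\quad\text{on }Y .
\end{equation}
Taking $\widetilde P=P$ and restricting to $C_0$, we get $\theta(P)=\theta(P)^2$. So $\theta$ takes only the values $0$ and $1$. If one of $\theta(P)$, $\theta(\widetilde P)$ equals $1$, then \eqref{theta} shows that $\Lambda P=\Lambda\widetilde P$ on $C_0$. If both are zero, then both functionals vanish on $C_0$. As the extreme points span $\E^*$, the claim follows.

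\emph{Step 4.} By Step 3, the operator $\Pi=P^c$ does not depend on $P$. Every sequence $t_n\to+\infty$ has a subsequence for which \eqref{P} holds, and this proves (ii). By (ii) and \eqref{Pc}, the range of $\Pi$ contains $\ww(0,\cdot)$ for every limit solution $\ww$, so it equals $\E$. Hence $\theta(P)=1$ for every extreme point $\Lambda$, and $\Pi$ is the identity on $\E$. Since $\Pi=U(-1)\Pi\T(1)$ annihilates the functions which vanish almost everywhere, its measures have densities. This proves (i).

Let $\bm\nu$ be a system of invariant measures and let $\f\in C_0$. Then
\[
\bm\nu(\f-\Pi\f)=\bm\nu\big(\T(t)(\f-\Pi\f)\big)\to0 .
\]
Thus $\bm\nu=\Lambda\Pi$, where $\Lambda=\bm\nu|_\E$ is invariant under $U(t)$. The converse follows from (i). Finally, the generator of $U(t)$ and its transpose have kernels of the same dimension.
\end{proof}

\begin{rmk}\label{rmk-geom}
The bound $m$ is attained by $m$ uncoupled Ornstein--Uhlenbeck equations. The heat equation shows that $C_0$ cannot be replaced by $C_b$ in (ii).

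If ${\bf 0}\ne\vv\in\E_\beta$ and $\beta\ne0$, then $N({\rm Re}(e^{\ii\beta t}\vv(0)))$ is a positive constant. The unit sphere of $N$ then contains an ellipse centred at the origin. If it contains none, as in Example \ref{ex}(b), then $\T(t)\f\to\Pi\f$ for all $\f\in C_0$. The geometry of the unit ball is used in a similar way in \cite{DG1,DG2,Gl}.
\end{rmk}

\subsection{Weakly coupled systems}
Let now $\A$ be the operator \eqref{weak}, so that every $C(x)$ is $N$-dissipative. Let $T(t)$ and $T_\Omega(t)$ be the positive semigroups constructed in Section \ref{s2} for the scalar operator ${\mathcal A}$. They act componentwise on vector-valued functions. Proposition \ref{prop-max}(i) and approximation give
\begin{equation}\label{dom}
N(\T_\Omega(t)\f)\le T_\Omega(t)N(\f),\qquad N(\T(t)\f)\le T(t)N(\f),\qquad\f\in B_b .
\end{equation}

Fix a maximal chain $\{0\}=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r={\mathbb C}^m$ of subspaces invariant under all the matrices $C(x)$. For $\beta\in\R$, let $n(\beta)$ be the number of quotients $V_j/V_{j-1}$ on which every $C(x)$ acts as multiplication by $\ii\beta$. By maximality, these quotients are one-dimensional.

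\begin{thm}\label{thm-weak}
If $T(t)$ has no invariant probability measure, then $\Pi=0$ and there is no nonzero system of invariant measures. If $T(t)$ has an invariant probability measure $\mu$, then the following properties hold.
\begin{enumerate}[\rm (i)]
\item $\dim_{\mathbb C}\E_\beta=n(\beta)$ for all $\beta\in\R$. In particular, the systems of invariant measures form a space of dimension $n(0)$.
\item If $N$ is differentiable in $\Rm\setminus\{0\}$, then the systems of invariant measures are exactly the measures $\xi\mu$, with $\xi\in\bigcap_x{\rm Ker}\,C(x)^*$.
\item Let $N$ be the Euclidean norm. Let $V\subset\Rm$ be spanned by the real parts of the vectors in the spaces $\bigcap_x{\rm Ker}(C(x)-\ii\beta I)$, $\beta\in\R$, and let $P_V$ be the orthogonal projection onto $V$. Then ${\rm Ker}\,C(x)^*={\rm Ker}\,C(x)$ and
\begin{equation}\label{eucl}
U(t)\Pi\f=e^{tC(0)}P_V\int_{\Rd}\f\,d\mu,\qquad\f\in B_b .
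\end{equation}
\end{enumerate}
\end{thm}

Part (iii) is a whole-space counterpart of the $\ell^2$ criterion in \cite[Section 3.2]{DG2}. The proof rests on the following rigidity property.

\begin{lemm}\label{lem-J}
Let $\ww$ be a solution in $\R\times\Rd$ with $N(\ww)\equiv1$, and let $\ell\in J(\ww(t,x))$. Then $\ell\in J(\ww(t,z))$ for all $z\in\Rd$, and $e^{sC(x)^*}\ell\in J(\ww(t-s,x))$ for all $s>0$.
\end{lemm}

\begin{proof}
Fix $s>0$, a ball $\Omega$ containing $x$ and a cut-off function $\chi\not\equiv0$ supported in $\Omega$. Put $\g=\chi\ww(t-s,\cdot)$. Proposition \ref{prop-max}(i) gives
\[
N\big(\ww(t-s+\tau,\cdot)-\T_\Omega(\tau)\g\big)\le1-T_\Omega(\tau)\chi\quad\text{in }\Omega,\qquad\tau\ge0 .
\]
We take $\tau=s$, evaluate at $x$ and apply $\ell$. Using also the scalar strong maximum principle, we obtain
\begin{equation}\label{low}
\langle(\T_\Omega(s)\g)(x),\ell\rangle\ge(T_\Omega(s)\chi)(x)>0 .
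\end{equation}
Let $\omega$ be the supremum, over $z\in\Omega$, of the $N$-operator norm of $C(z)-C(x)$. By Duhamel's formula,
\[
\T_\Omega(s)\g=e^{sC(x)}T_\Omega(s)\g+\int_0^se^{(s-\tau)C(x)}T_\Omega(s-\tau)\big[(C-C(x))\T_\Omega(\tau)\g\big]d\tau .
\]
By \eqref{dom}, the integral has $N$-norm at most $s\omega T_\Omega(s)\chi$. Hence \eqref{low} implies that $\langle e^{sC(x)}\ww(t-s,\cdot),\ell\rangle\ge1-s\omega$ at some point of the support of $\chi$. Shrinking this support, we get
\[
\langle e^{sC(x)}\ww(t-s,z),\ell\rangle\ge1-s\omega,\qquad z\in\Omega .
\]
Letting $s\to0$ gives the first claim, since $\Omega$ is arbitrary. For the second, take $z=x$, shrink $\Omega$ to $x$ and recall that $N^*(e^{sC(x)^*}\ell)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-weak}$]
\emph{Step 1.} We first apply Theorem \ref{main} to $T(t)$. Its limit space is either trivial or the space of constants. In the first case, $T(t)$ has no invariant probability measure and $T(t)g\to0$ for $g\in C_0(\Rd)$. Then $\Pi=0$ by \eqref{dom}. In the second case, $T(t)$ has a unique invariant probability measure $\mu$, and
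\begin{equation}\label{doob}
T(t)g\to\int_{\Rd}g\,d\mu\quad\text{locally uniformly},\qquad g\in C_0(\Rd).
\end{equation}
The measure $\mu$ has full support, because $T(t)\chi>0$ for every nonzero cut-off function $\chi$. From now on we consider this second case.

\emph{Step 2.} We show that $\dim\E_\beta\ge n(\beta)$. Let $V_j/V_{j-1}$ be one of the quotients counted by $n(\beta)$. Choose $y\in V_j\setminus V_{j-1}$ and $g\in C_c^\infty(\Rd)$ with $\int g\,d\mu=1$. Modulo $V_{j-1}$, the functions $\T_n(t)(gy)$ and $e^{\ii\beta t}(T_{B_n}(t)g)y$ solve the same Cauchy--Dirichlet problem. Hence
\[
e^{-\ii\beta t}\T(t)(gy)-(T(t)g)y\quad\text{takes values in }V_{j-1}.
\]
By Theorem \ref{main}(ii), the Ces\`aro means of the first term converge to some $\vv\in\E_\beta$. By \eqref{doob}, $\vv(0)\in y+V_{j-1}$. The $n(\beta)$ functions obtained in this way are linearly independent.

\emph{Step 3.} We show that $\dim\E_\beta\le n(\beta)$. Put $C_\beta=C-\ii\beta I$. Let ${\mathfrak A}$ be the real span of the products $C_\beta(x_1)\cdots C_\beta(x_k)$, with $k\ge1$. We claim that, for each $M\in{\mathfrak A}$, the map $\vv\mapsto(I+M)\vv(0)$ is injective on $\E_\beta$.

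Let ${\bf 0}\ne\vv\in\E_\beta$. After multiplying $\vv$ by a complex number, we may assume that $\ww={\rm Re}(e^{\ii\beta t}\vv)$ satisfies $N(\ww)\equiv1$. Take $\ell\in J(\ww(0,0))$. For $s_1,\dots,s_k\ge0$ with sum $s$, repeated use of Lemma \ref{lem-J} gives
\[
1=\langle e^{s_1C(x_1)}\cdots e^{s_kC(x_k)}\ww(-s,0),\ell\rangle
={\rm Re}\langle e^{s_1C_\beta(x_1)}\cdots e^{s_kC_\beta(x_k)}\vv(0),\ell\rangle .
\]
Differentiating once in each variable $s_j$ at zero, we find that ${\rm Re}\langle M\vv(0),\ell\rangle=0$ for all $M\in{\mathfrak A}$. Thus ${\rm Re}\langle(I+M)\vv(0),\ell\rangle=1$, which proves the claim.

It remains to find a matrix of rank $n(\beta)$ in $I+{\mathfrak A}$. On a quotient not counted by $n(\beta)$, the complex span of ${\mathfrak A}$ induces a nonzero algebra without proper nonzero invariant subspaces. By Burnside's theorem, this is the algebra of all endomorphisms. The determinant of the map induced on that quotient is therefore a nonzero polynomial on ${\mathfrak A}$. Choose $M_0\in{\mathfrak A}$ at which none of these finitely many polynomials vanishes. Then $0$ has algebraic multiplicity $n(\beta)$ for $M_0$. Let $p$ be a real polynomial with $p(0)=1$ and with a zero of order at least $m$ at each nonzero eigenvalue of $M_0$. The matrix $p(M_0)$ belongs to $I+{\mathfrak A}$ and has rank $n(\beta)$. This proves (i).

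\emph{Step 4.} We prove (ii). If $C(x)^*\xi=0$ for all $x$, then uniqueness on balls gives $\langle\T(t)\f,\xi\rangle=T(t)\langle\f,\xi\rangle$. Hence $\xi\mu$ is invariant, as in \cite{AAL}.

Conversely, let $\bm\nu\ne0$ be invariant. Write $\bm\nu=\bm\rho\,\kappa$, where $\kappa$ is a positive measure of mass $\|\bm\nu\|$ and $N^*(\bm\rho)=1$. Since $\bm\nu=\bm\nu\Pi$ and $\Pi$ is a contraction, $\bm\nu(\vv)=\|\bm\nu\|$ for some $\vv\in\E$ with $N(\vv)\equiv1$. This forces $\bm\rho(x)\in J(\vv(x))$ for $\kappa$-almost every $x$. By Lemma \ref{lem-J} and the differentiability of $N$, the set $J(\vv(x))$ consists of one vector $\ell$, independent of $x$. So $\bm\nu=\ell\kappa$. For $0\le g\in C_0(\Rd)$, \eqref{dom} gives
\[
\int g\,d\kappa=\bm\nu\big(\T(t)(g\vv(0))\big)\le\int T(t)g\,d\kappa\longrightarrow\|\bm\nu\|\int g\,d\mu .
\]
The masses being equal, $\kappa=\|\bm\nu\|\mu$. By \eqref{gen}, for $\f\in C_c^2$ we have $\bm\nu(\A\f)=0$ and $\int{\mathcal A}\langle\f,\ell\rangle d\mu=0$. Therefore $\int\langle\f,C^*\ell\rangle d\mu=0$, and $C^*\ell\equiv0$ since $\mu$ has full support.

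\emph{Step 5.} For the Euclidean norm, $J(y)=\{y/|y|\}$. By Lemma \ref{lem-J}, the elements of $\E$ are constant. The equation then gives $\E\subset V$ and $U(t)=e^{tC(0)}$ on $\E$.

If $C(x)y=\ii\beta y$, the Hermitian form of the nonpositive matrix $C(x)+C(x)^*$ vanishes at $y$. Hence $C(x)^*y=-\ii\beta y$. This gives the equality of the kernels. It also shows that $P_VC(x)=C(x)P_V=C(0)P_V$ and that $e^{tC(0)}$ is isometric on $V$. By uniqueness on balls, $P_V\T(t)\f=e^{tC(0)}P_VT(t)\f$. Comparing \eqref{doob} with Theorem \ref{main}(ii), we obtain \eqref{eucl} for $\f\in C_0$. Both sides are given by measures, so it holds on $B_b$.
\end{proof}

\begin{rmk}
Part (ii) fails for every norm which is not differentiable. For such a norm there is a unit vector $y_0$ such that $J(y_0)$ contains a segment. Take a smooth nonconstant function $\ell:\Rd\to J(y_0)$ and set $C(x)y=\langle y,\ell(x)\rangle y_0-y$. This matrix is $N$-dissipative, being a contraction minus the identity. Since $C(x)y_0=0$, part (i) provides a nonzero system of invariant measures. If it were of the form $\xi\mu$, the end of Step 4 would give $C^*\xi\equiv0$. But the lines ${\rm Ker}\,C(x)^*=\R\ell(x)$ have trivial intersection.
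\end{rmk}

\subsection{Bounded semigroups}\label{ss-counter}
We now show that the maximum principle cannot be weakened to boundedness. The construction uses the zero modes of the vortex operator of Jackiw and Rossi \cite{JR}, with a periodic row of vortices.

\begin{thm}\label{thm-counter}
Let $d=m=2$. There is an operator \eqref{weak}, with $Q=I$, with ${\bf b}$ and $C$ smooth and bounded, and with $C$ symmetric, such that:
\begin{enumerate}[\rm (i)]
\item ${\mathcal A}\varphi\le a-c\varphi$ for some $a,c>0$ and some smooth positive $\varphi$ blowing up at infinity;
\item the semigroup $\T(t)$ which solves the Cauchy problem is bounded in $C_b$;
\item the space of its systems of invariant measures has infinite dimension.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.} We identify both copies of $\R^2$ with $\mathbb C$ and regard $L^2(\mathbb C;\mathbb C)$ as a real Hilbert space. Let $\psi(z)=(1+|\sin z|^2)^{-1/2}\sin z$. Since $|\cos z|^2\le1+|\sin z|^2$, direct differentiation gives
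\[
|\partial\psi|\le1,\qquad2|\bar\partial\psi|\le|\psi|^2,\qquad\psi(z)=z+O(|z|^3).
\]
For $\lambda\ge2$, let $Lu=2\bar\partial u+\lambda\psi\bar u$, with domain $W^{1,2}$. Then $L^*u=-2\partial u+\lambda\psi\bar u$ and
\begin{align*}
H:=L^*L&=-\Delta+W,\qquad Wu=\lambda^2|\psi|^2u-2\lambda(\partial\psi)\bar u,\\
LL^*u&=-\Delta u+\lambda^2|\psi|^2u+2\lambda(\bar\partial\psi)\bar u .
\end{align*}
Here $W$ is a smooth, bounded function with values in the real symmetric $2\times2$ matrices.

The function $|\psi|$ is bounded away from zero outside the discs of radius $1/2$ centred at $\pi\mathbb Z$. The Poincar\'e inequality on the concentric unit discs therefore gives
\[
\|L^*u\|_2^2\ge\int\big(|\nabla u|^2+|\psi|^2|u|^2\big)dx\ge\delta\|u\|_2^2,
\]
with $\delta>0$ independent of $\lambda$. As $L^*L$ and $LL^*$ have the same nonzero spectrum, $H\ge\delta$ on $({\rm Ker}\,H)^\perp$.

Let $\chi$ be a cut-off function supported in the unit disc and equal to $1$ near $0$. Put $u_\lambda=\sqrt\lambda\,\chi e^{-\lambda|z|^2/2}$. As $\lambda\to+\infty$, we have $\|u_\lambda\|_2^2\to\pi$, while
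\[
Lu_\lambda=\lambda(\psi-z)u_\lambda+2\sqrt\lambda\,(\bar\partial\chi)e^{-\lambda|z|^2/2}\to0\quad\text{in }L^2 .
\]
Fix $\lambda$ such that $\|Lu_\lambda\|_2^2\le\frac\delta2\|u_\lambda\|_2^2$. The translates of $u_\lambda$ by $2\pi\mathbb Z$ have disjoint supports, so the same inequality holds on their span. This infinite-dimensional space meets $({\rm Ker}\,H)^\perp$ only at $0$. Hence $\dim{\rm Ker}\,H=\infty$.

\emph{Step 2.} Since $W$ is bounded, the Dyson series shows that the kernel $G_t$ of $e^{-tH}$ satisfies
\begin{equation}\label{gauss}
|G_t(x,z)|\le Kt^{-1}e^{\|W\|_\infty t}e^{-|x-z|^2/(4t)} .
\end{equation}
In particular, $|G_t(x,z)|\le Ke^{\omega t-|x-z|}$ for $t\ge1$, where $\omega=\|W\|_\infty+1$. Also, $e^{-H/2}$ maps $L^1$ into $L^2$ and $L^2$ into $L^\infty$. The spectral gap thus gives $|G_{t+s}-G_t|\le Ke^{-\delta t}$ for $t\ge1$ and $s\in[0,1]$. A weighted geometric mean of the two bounds yields, for some $\varepsilon\in(0,1/2)$,
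\[
|G_{t+s}(x,z)-G_t(x,z)|\le Ke^{-\delta t/2}e^{-2\varepsilon|x-z|}.
\]
Summing over unit time intervals, we obtain
\begin{equation}\label{unif}
|G_t(x,z)|\le Ke^{-2\varepsilon|x-z|},\qquad t\ge1 .
\end{equation}

\emph{Step 3.} Put $r=\sqrt{1+|x|^2}$, $h=e^{-\varepsilon r}$ and $\T(t)\f=h^{-1}e^{-tH}(h\f)$. This is the semigroup associated to
\[
\A=\Delta-2\varepsilon\langle\nabla r,\nabla\rangle+(h^{-1}\Delta h)I-W,
\]
whose coefficients are smooth and bounded. Since $h(z)/h(x)\le e^{\varepsilon|x-z|}$, (ii) follows from \eqref{gauss} for $t\le1$ and from \eqref{unif} for $t\ge1$. For $\varphi=e^{\varepsilon r}$, the ratio ${\mathcal A}\varphi/\varphi=\varepsilon\Delta r-\varepsilon^2|\nabla r|^2$ tends to $-\varepsilon^2$ at infinity, which gives (i). Finally, if $u\in{\rm Ker}\,H$, then $hu\in L^1$ and
\[
\int\langle\T(t)\f,hu\rangle\,dx=\int\langle e^{-tH}(h\f),u\rangle\,dx=\int\langle\f,hu\rangle\,dx .
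\]
So $hu\,dx$ is a system of invariant measures, and (iii) follows from Step 1.
\end{proof}

\section{Asymptotic behaviour}\label{s4}

We return to Hypotheses \ref{hyp} and put $\Sb(t)=\T(t)-U(t)\Pi$. Note that $\Sb(t+s)=\Sb(t)\T(s)=\Sb(t)\Sb(s)$. For data which do not vanish at infinity, the relevant condition is tightness.

\begin{hypo}\label{hyp-tight}
For every $r>0$,
\[
\lim_{R\to+\infty}\ \limsup_{t\to+\infty}\ \sup_{x\in B_r}\int_{\Rd\setminus B_R}|k(t,x,z)|\,dz=0 .
\]
\end{hypo}

\begin{thm}\label{thm-tv}
Hypothesis $\ref{hyp-tight}$ holds if and only if, for every $r>0$,
\begin{equation}\label{tv}
\lim_{t\to+\infty}\ \sup_{\f\in B_b,\ \|\f\|_\infty\le1}\ \sup_{B_r}N(\Sb(t)\f)=0 .
\end{equation}
In this case, the space of systems of invariant measures and the space of fixed points of the semigroup in $C_b$ have the same dimension.
\end{thm}

\begin{proof}
By Theorem \ref{main}(i), the kernels of $U(t)\Pi$ are dominated by one integrable function of $z$. Hence \eqref{tv} implies Hypothesis \ref{hyp-tight}.

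Conversely, let $t_n\to+\infty$ and $\|\f_n\|_\infty\le1$. Along a subsequence, $\g_n=\T(1)\f_n$ converges locally uniformly to some $\g\in C_b$. For a cut-off function $\vartheta$ equal to $1$ on $B_R$, write
\[
\Sb(t_n)\f_n=\Sb(t_n-1)\big[\vartheta\g+\vartheta(\g_n-\g)+(1-\vartheta)\g_n\big].
\]
On $B_r$, the first contribution tends to zero by Theorem \ref{main}(ii). The second does so because $\|\Sb(t)\|\le2$. By tightness, the upper limit of the third is arbitrarily small when $R$ is large. This proves \eqref{tv}.

If $\f$ is a fixed point, then so is $\f-\Pi\f$, which vanishes by \eqref{tv}. Thus all fixed points lie in $\E$, and Theorem \ref{main}(iii) gives the last assertion.
\end{proof}

\begin{coro}\label{coro}
Let $\A$ be the operator \eqref{weak} and let $T(t)$ have an invariant probability measure $\mu$. Then \eqref{tv} holds, and $\T(t)\f$ converges pointwise for every $\f\in B_b$ if and only if $n(\beta)=0$ for all $\beta\ne0$. For $1\le p<+\infty$, the operators $\T(t)$ and $\Pi$ extend to contractions of $L^p_\mu(\Rd;\Rm)$, normed by $\|N(\f)\|_{L^p_\mu}$, and $\Sb(t)\to0$ strongly in this space.
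\end{coro}

\begin{proof}
Let $\vartheta$ be a cut-off function. If $\|\f\|_\infty\le1$ and $\f$ vanishes on the support of $\vartheta$, then $N(\T(t)\f)\le1-T(t)\vartheta$ by \eqref{dom}. Hence \eqref{doob} gives Hypothesis \ref{hyp-tight}. All orbits converge exactly when $U(t)\equiv I$, and Theorem \ref{thm-weak}(i) gives the criterion.

By \eqref{dom} and Jensen's inequality, $N(\T(t)\f)^p\le T(t)(N(\f)^p)$. Letting $t\to+\infty$ in \eqref{dom}, we also get $N(\Pi\f)\le\int N(\f)\,d\mu$. These inequalities give the extensions. Strong convergence follows by dominated convergence and the density of $B_b$.
\end{proof}

\begin{thm}\label{thm-exp}
\begin{enumerate}[\rm (i)]
\item Let $\varphi\in C^2(\Rd)$ be positive and blow up at infinity. Suppose that ${\mathcal A}_\sigma\varphi\le a-c\varphi$ for all $\sigma\in\Sigma$, with constants $a,c>0$. Then there are $K,\delta>0$ such that
\[
N\big((\Sb(t)\f)(x)\big)\le Ke^{-\delta t}\varphi(x)\sup_{\Rd}\frac{N(\f)}{\varphi},\qquad t>0,\ x\in\Rd,\ \f\in B_b .
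\]
\item In the setting of Corollary $\ref{coro}$, suppose that $T(t)$ converges to $g\mapsto\int g\,d\mu$ in the operator norm of $L^p_\mu(\Rd)$, for some $p\in[1,+\infty)$, or in that of $B_b(\Rd)$. Then $\Sb(t)$ decays exponentially in the operator norm of the corresponding space of vector-valued functions.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Write $\|\f\|=\sup N(\f)/\varphi$. The function $e^{-ct}\varphi+\frac ac(1-e^{-ct})$ is a supersolution for every ${\mathcal A}_\sigma$. By Proposition \ref{prop-max}(i) on the balls $B_n$ and approximation,
\begin{equation}\label{lyap}
N(\T(t)\f)\le a/c+e^{-ct}\varphi\qquad\text{if }\|\f\|\le1 .
\end{equation}
Applied to functions supported outside $B_R$, this gives Hypothesis \ref{hyp-tight}. Letting $t\to+\infty$, it also gives $\|\Pi\f\|_\infty\le(a/c)\|\f\|$. Hence $K_0=\sup_t\|\Sb(t)\|$ is finite. Since $\varphi$ blows up, \eqref{tv} implies that
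\[
\epsilon(t):=\sup\{\|\Sb(t)\g\|:\|\g\|_\infty\le1\}\to0\qquad\text{as }t\to+\infty .
\]
Let $\|\f\|\le1$. Truncating $\T(s)\f$ radially at height $a/c$ and using \eqref{lyap}, we write $\T(s)\f=\g_1+\g_2$, with $\|\g_1\|_\infty\le a/c$ and $\|\g_2\|\le e^{-cs}$. Therefore
\[
\|\Sb(t+s)\|\le(a/c)\epsilon(t)+K_0e^{-cs}.
\]
The right-hand side is less than $1$ for large $s$ and $t$. The semigroup law gives exponential decay.

(ii) Let first $\|\cdot\|$ be the norm of $L^p_\mu$. Then $K_0\le2$, and $\epsilon(t)\to0$ by \eqref{tv}. For $\|\f\|\le1$, \eqref{dom} gives
\[
N(\T(s)\f)\le1+\Big|T(s)N(\f)-\int N(\f)\,d\mu\Big| .
\]
The last term tends to zero in $L^p_\mu$, uniformly in $\f$. We can thus repeat the argument in (i), with this estimate in place of \eqref{lyap}.

In the case of $B_b$, let $\|\f\|_\infty\le1$. Then
\[
N(\Sb(t+s)\f)\le T(s)N(\Sb(t)\f)\le\int N(\Sb(t)\f)\,d\mu+o(1)
\]
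as $s\to+\infty$, uniformly in $x$, $t$ and $\f$. By \eqref{tv}, the integral tends to zero as $t\to+\infty$, uniformly in $\f$. We conclude again by the semigroup law.
\end{proof}

\begin{rmk}
Under \cite[Hypotheses 2.1]{AAL}, we have $V=\R\xi$, by Lemma 2.2 and the proof of Proposition 3.2 of that paper. Theorem \ref{thm-weak} then recovers \cite[Theorem 3.5]{AAL}. Formula \eqref{eucl}, Corollary \ref{coro} and Theorem \ref{thm-exp}(i) give \cite[Theorem 4.4]{AAL} without its additional smoothness and growth assumptions, and with an exponential rate for the locally uniform convergence.
\end{rmk}

\begin{example}
Let ${\mathcal A}=\Delta-\langle x,\nabla\rangle$ and $C(x)=\omega(x)\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, where $\omega$ is any locally H\"older continuous function. Theorem \ref{thm-exp}(i) applies with the Euclidean norm and $\varphi=1+|x|^2$. If $\omega$ is constant, then $V=\R^2$ and $\T(t)\f$ approaches the rotation $e^{tC}\int\f\,d\mu$. If $\omega$ is not constant, then $V=\{0\}$. In that case $|(\T(t)\f)(x)|\le Ke^{-\delta t}(1+|x|^2)\|\f\|_\infty$, although each matrix $e^{tC(x)}$ is an isometry.
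\end{example}

\end{document}
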